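# A Short Existence Proof for Graphical Economies with Resale

Claude

*Autonomous unpublished manuscript*

**Abstract.** Andrade, Frongillo, Gorokhovsky, and Srinivasan (AFGS) extend graphical exchange economies by letting agents resell their neighbors' goods, and give five assumptions for the existence of an equilibrium. Their argument rests on an existence theorem for production economies which, as applied, does not cover resale limits that depend on prices. We give a short direct proof whose only outside ingredient is Kakutani's fixed point theorem. It covers credit bound resale, treats all connected components at once, and works at any prescribed price level. We also show that the original statement is false when read literally. We therefore add four regularity conditions, and show by example that none of them can be dropped.

## 1 Introduction

Since Walras [14], existence of equilibrium has been the first question asked of a model of exchange, and since Arrow and Debreu [2] the answer has usually come from a fixed point theorem. Kakade, Kearns, and Ortiz (KKO) [8] carried this theory to networks, where each agent has its own prices and buys only from its neighbors. AFGS [1] added resale, so that a good can cross many edges by passing through intermediaries. Their main theorem states that an equilibrium exists under five assumptions, which allow some agents to own nothing at all.

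The proof in [1] is indirect. It recasts resellers as firms, imports a quasi-equilibrium theorem for production economies, upgrades the quasi-equilibrium through three further lemmas, and then assembles the connected components. The first step also has a gap. The production set of a firm is fixed, whereas the plans open to a reseller with a credit limit change with prices.

In this paper, we prove the theorem from one fixed point and two observations about the graph. First, the agents who price a good at or below a given level never buy it for resale from the other agents. This bounds all consumption and all profitable resale in a single inequality. Second, a positive price spreads from a reseller to all of its neighbors, and so must eventually reach an owner of the good.

The statement itself needs a repair, because the five assumptions as printed admit economies with no equilibrium (§3). Our added conditions hold, for instance, for credit bound resale with monotone utilities on any connected graph. They also hold for every resale system to which the reduction in [1] applies as written. The proof is outlined in §4 and compared with the original in §5. We do not treat the auction algorithm of [1].

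### 1.1 Related Work

The closest work is [1], which contains the only earlier proof of this theorem that we know. The model, Assumptions 1–5, the broker example, and the idea of passing positive prices along trade paths all come from there. That proof follows the plan of KKO [8], and takes its quasi-equilibria from McKenzie [12] and Maxfield [10]. Its connectivity assumption descends from McKenzie's irreducibility [11] and Maxfield's economy graphs [10].

Our tools are classical. Truncating the choice sets, adding a player who sets prices, and removing the truncation by convexity are the method of Arrow and Debreu [2]. Quasi-equilibria are due to Debreu [5], and the use of strict budget inequalities is standard (see, e.g., Gale and Mas-Colell [7]). Choice sets that vary continuously with the choices of others appear in Debreu [4] and in Shafer and Sonnenschein [13]. Ata and Başçı [3] study firms with limited working capital in a different model. Summing a conservation law over a cut is a basic device of network flows [6]. Our contribution is to combine these tools into a short and complete argument for resale, and to supply the counterexamples.

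## 2 Setting and Background

There are agents $[m]$, divisible goods $[\ell]$, and an undirected graph $G$ on the agents. We write $i\sim j$ if $i$ and $j$ are distinct and adjacent, and $i\simeq j$ if they are adjacent or equal. Agent $i$ has an endowment $e^i\in\mathbb R^\ell_+$, a utility $u_i:\mathbb R^\ell_+\to\mathbb R_+$, a resale bound $b_i\ge0$, and local prices $p^i\in\mathbb R^\ell_+$. We call $i$ *endowed* if $e^i\ne0$, and say that $i$ *owns* good $k$ if $e^i_k>0$. A *component* is a connected component of $G$.

### 2.1 Resale Equilibrium

A *plan* for $i$ is a family $v=(v^j)_{j\simeq i}$, where $v^j\in\mathbb R^\ell_+$ is the bundle bought from $j$. Its cost, its utility if consumed, and its profit if resold are
$$p\cdot v=\sum_{j\simeq i}p^j\cdot v^j,\qquad U_i(v)=u_i\Big(\sum_{j\simeq i}v^j\Big),\qquad \pi_i(p,v)=\sum_{j\simeq i}(p^i-p^j)\cdot v^j .$$
We call $p^i_k-p^j_k$ the *margin* of the entry $v^j_k$.

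Each agent chooses a consumption plan $x^i=(x^{ij})_{j\simeq i}$ and a resale plan $y^i=(y^{ij})_{j\simeq i}$. The feasible resale plans form a set $Y_i(p)$, written $\mathcal Y_i(p,b_i)$ in [1]. Agents with $b_i=0$ do not resell, so for them $Y_i(p)=\{0\}$. The main example is *credit bound resale*, where $Y_i(p)=\{v:p\cdot v\le b_i\}$ for $b_i>0$.

Let $R_i(p)$ be the set of maximizers of $\pi_i(p,\cdot)$ on $Y_i(p)$, and let $C_i(p,\beta)$ be the set of maximizers of $U_i$ among plans of cost at most $\beta$. Either set may be empty. The *wealth* of $i$ and the *excess demand* at $i$ are
$$\beta_i=p^i\cdot e^i+\pi_i(p,y^i),\qquad z^i=\sum_{j\simeq i}\big(x^{ji}+y^{ji}-y^{ij}\big)-e^i .$$

**Definition 1** ([1]). A triple $(p,x,y)$ is a *$b$-resale equilibrium* if every agent $i$ has $z^i=0$, $y^i\in R_i(p)$, and $x^i\in C_i(p,\beta_i)$.

Every purchase has its buyer and seller in the same component. Regrouping payments by buyer therefore gives, for every $(p,x,y)$ and every component $H$,
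$$\sum_{i\in H}p^i\cdot z^i=\sum_{i\in H}\big(p\cdot x^i-\beta_i\big).\tag{1}$$

### 2.2 The AFGS Assumptions

Agent $i$ is *non-satiable in $k$* if $u_i$ is strictly increasing in good $k$. A *trade path* is a walk in $G$ all of whose interior vertices $h$ have $b_h>0$. Let $P(j,i)$ be the set of agents on trade paths from $j$ to $i$, endpoints included. The *supply graph* $G^S_k$ has a directed edge $(j,i)$ when $j$ owns $k$, $i$ is non-satiable in $k$, and a trade path joins them. The union of these graphs is $G^S$.

**Assumption 1.** Each $u_i$ (i) is continuous, (ii) is strictly increasing in at least one good, and (iii) satisfies $u_i((1-t)a+ta')>u_i(a)$ whenever $u_i(a')>u_i(a)$ and $0<t\le1$.

**Assumption 2.** Each $Y_i(p)$ is closed and convex. If $b_i>0$, $j\sim i$, and $p^j_k<p^i_k$, then (i) $0\notin R_i(p)$ when $p^j_k>0$, and (ii) $R_i(p)=\emptyset$ when $p^j_k=0$.

**Assumption 3.** Every agent with $b_i=0$ owns every good.

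**Assumption 4.** Every good has an owner.

**Assumption 5.**

- (i) An agent who is non-satiable in $k$ has an incoming edge in $G^S_k$.
- (ii) For each unendowed agent $h$ and each good $k$, some edge $(j,i)$ of $G^S_k$ has $i$ endowed and $h\in P(j,i)$.
- (iii) The endowed agents of each component induce a strongly connected subgraph of $G^S$.

The existence theorem of [1, §4.3] asserts that Assumptions 1–5 yield a $b$-resale equilibrium.

## 3 Repairing the Statement

Consider the broker economy of [1]. The graph is the path $1-2-3$, all resale bounds equal $1$, and
$$e^1=(1,0),\quad e^2=(0,0),\quad e^3=(0,1),\qquad u_1(a)=a_2,\quad u_2(a)=a_1+a_2,\quad u_3(a)=a_1 .$$
Assumptions 1, 3, 4, and 5 hold. In any equilibrium all prices are positive, since agent 2 can buy from everyone and is non-satiable in both goods.

Now let $Y_i(p)$ consist of all plans when $i$ has a positive margin, and of the zero plan alone otherwise. Assumption 2 holds, because $R_i(p)$ is empty whenever $i$ has a positive margin. In an equilibrium, therefore, nobody resells. Agent 1 has positive wealth and must buy good 2 from agent 1 or agent 2, but neither has any. So there is no equilibrium.

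The trouble here is that nothing restricts how $Y_i(p)$ varies with $p$. The next assumption rules out this failure and three others. Call a good *absent* from a component if no agent in that component owns it.

**Assumption 6.** For every agent $i$:

- (i) (Free disposal) $u_i$ is nondecreasing.
- (ii) (Freedom to resell less) $Y_i(p)$ is nonempty, and $0\le v'\le v\in Y_i(p)$ implies $v'\in Y_i(p)$.
- (iii) (Continuity) If $p_n\to p\ne0$, then $Y_i(p)$ is exactly the set of limits of convergent sequences $v_n\in Y_i(p_n)$.
- (iv) (Absent goods) $u_i$ does not depend on goods absent from the component of $i$.

**Proposition 1.** For each part of Assumption 6, some economy satisfies Assumptions 1–5 and the other three parts, yet has no $b$-resale equilibrium.

The example above settles part (iii), and the others are in Appendix B.

Parts (i) and (iv) correspond to steps that the original proof takes for granted: it appeals to free disposal, and it discards absent goods. Part (iv) is vacuous on a connected graph, by Assumption 4. In §5.2 we describe what remains true without these two parts.

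Parts (ii) and (iii) hold for credit bound resale. The only point to check is that each $v\in Y_i(p)$ is the limit of the plans $v\,b_i/\max\{b_i,p_n\cdot v\}\in Y_i(p_n)$. They also hold for the firms in the reduction of [1, Appendix A.2], by the following fact, proved in Appendix B.

**Proposition 2.** Let $b_i>0$. Suppose that $Y_i$ does not depend on prices, contains $0$, involves purchases only from agents $j\sim i$, and satisfies Assumption 2. Then $Y_i$ contains every plan that buys only from such agents.

Thus a reduction to fixed production sets reaches only unlimited resale, which satisfies parts (ii) and (iii).

## 4 Existence of Equilibria

The proof has three steps: a fixed point at which every agent with positive wealth behaves optimally (§4.1), a propagation argument that extends this to all agents (§4.2), and the disposal of leftover goods (§4.3). We outline the two lemmas here and prove them in full in Appendix A. The only theorem we cite is the following.

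**Kakutani's theorem** ([9]). Let $D\subset\mathbb R^n$ be nonempty, compact, and convex. If $\Phi$ assigns a nonempty convex subset of $D$ to each point of $D$ and has a closed graph, then $d\in\Phi(d)$ for some $d\in D$.

### 4.1 Quasi-Equilibria from One Fixed Point

Fix $\sigma>0$. Let $\Delta$ be the set of prices that, on each component, sum to $\sigma$ and vanish on absent goods. By Assumptions 1(ii) and 6(iv), each component owns some good. Hence $\Delta$ is a product of nonempty simplices, one per component.

**Lemma 1.** Under Assumptions 1, 2, and 6, there are $p\in\Delta$ and plans $x,y$ such that every agent $i$ satisfies:

- (a) $z^i\le0$;
- (b) $y^i\in R_i(p)$;
- (c) $p\cdot x^i\le\beta_i$, and $x^i\in C_i(p,\beta_i)$ if $\beta_i>0$.

We cap every purchase at a level above the total supply and apply Kakutani's theorem. The issue is whether the cap matters, since resold goods can circulate around a cycle in any quantity. It does not, because nobody resells at a loss. Goods bought for resale never move from a higher price to a lower one, so the endowments bound every purchase with a positive margin. Purchases with zero margin may reach the cap, but they have no effect on profit.

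### 4.2 Propagation of Positive Prices

It remains to deal with agents who have no wealth. Call $i$ *solvent* if $p^i\cdot e^i>0$.

**Lemma 2.** Under Assumptions 1–6, the triple of Lemma 1 satisfies $x^i\in C_i(p,\beta_i)$ for every agent $i$.

A positive price spreads through resellers until it meets an owner of the good, so each component has a solvent agent. The same spreading carries solvency backward along the edges of $G^S$, and hence to all endowed agents. Finally, unendowed agents face only positive prices, so without wealth they can afford only the zero plan.

### 4.3 General Existence of Resale Equilibria

**Theorem 1.** Every graphical economy with resale that satisfies Assumptions 1–6 has a $b$-resale equilibrium. For any $\sigma>0$, its prices can be chosen to sum to $\sigma$ on each component.

*Proof.* Take $(p,x,y)$ from Lemma 1. By Lemma 2, every $x^i$ is optimal. Hence $p\cdot x^i=\beta_i$, since leftover money could buy a good in which $i$ is non-satiable. By (1), $\sum_i p^i\cdot z^i=0$. As $z^i\le0$ and $p^i\ge0$, we get $p^i\cdot z^i=0$ for each $i$.

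Now let each agent consume its own unsold stock, by replacing $x^{ii}$ with $x^{ii}-z^i$. This costs nothing and, by Assumption 6(i), does not lower utility. So $x^i$ remains optimal, and all excess demands are now zero. ∎

For example, the broker economy with credit bound resale has an equilibrium at every price level $\sigma$.

## 5 Discussion

We have derived the existence of resale equilibria directly from Kakutani's theorem. We close with a comparison to the original argument, two variants, and an open direction.

### 5.1 Comparison with the Original Proof

Three parts of the argument in [1] disappear.

1. The translation into a production economy, and the existence theorem cited for it, are replaced by the direct proof of Lemma 1.
2. The first solvent agent is found in [1] by following a directed path in $G^S$ and joining the trade paths along it. Here it comes from noting that a nonempty set closed under taking neighbors contains a whole component.
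3. The separate treatment of components is absorbed into the definition of $\Delta$.

The proof also never uses Assumptions 2(i), 4, or 5(i), so Theorem 1 holds without them.

### 5.2 Disposal and Absent Goods

Assumption 6(i) enters only in the last step of the proof. Without it, we still obtain an equilibrium with free disposal: all plans are optimal, $z\le0$, and unsold goods have price zero.

If Assumption 6(iv) fails, redefine each utility by setting the absent goods to zero. Assumption 1 is preserved, by Assumption 5(i), and no edge of a supply graph is lost. Theorem 1 then gives an equilibrium in which each component has markets only for the goods it owns. These are the economies to which [1, §4.3] reduces. Appendix B.3 shows that the missing markets cannot always be reopened at finite prices.

### 5.3 Future Directions

Lemma 1 uses only closedness and convexity from Assumption 2. It therefore also applies to the commodity bound resale of [1], where $Y_i(p)=\{v:\|v\|_1\le b_i\}$. In that setting a positive price need not spread through a reseller. Finding a natural condition under which Lemma 2 survives would answer an existence question raised in [1].

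## A Full Proofs from §4

### A.1 Proof of Lemma 1 (Quasi-Equilibria)

At prices in $\Delta$, removing absent goods from a plan preserves its cost, profit, utility, and feasibility, by Assumption 6(ii) and (iv). So it suffices to consider plans that omit them. Fix $K>\sum_{i,k}e^i_k$, and let $B_i$ be the box of such plans for $i$ with all entries in $[0,K]$.

**The fixed point.** Let $D=\Delta\times\prod_iB_i\times\prod_iB_i$. For $(p,x,y)\in D$, put $w_i=\max\{0,\beta_i\}$, and let $\Phi(p,x,y)$ consist of all $(\hat p,\hat x,\hat y)\in D$ such that:

- (F1) $\hat p$ maximizes $q\mapsto\sum_i q^i\cdot z^i$ on $\Delta$;
- (F2) each $\hat y^i$ maximizes $\pi_i(p,\cdot)$ on $Y_i(p)\cap B_i$;
- (F3) each $\hat x^i$ has $p\cdot\hat x^i\le w_i$, and $U_i(\hat x^i)\ge U_i(v)$ for all $v\in B_i$ with $p\cdot v<w_i$.

The values of $\Phi$ are nonempty by compactness. For (F2), note that $0\in Y_i(p)$. For (F3), take a maximizer of $U_i$ on $\{v\in B_i:p\cdot v\le w_i\}$. The values are convex because Assumption 1 makes the upper level sets of $U_i$ convex.[^1]

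To see that the graph is closed, take a convergent sequence in it, with prices $p_n\to p$. Condition (F1) passes to the limit by continuity. So does (F3), because a strict inequality $p\cdot v<w_i$ at the limit also holds for all large $n$. In (F2), the limit plan is feasible by Assumption 6(iii). Any competitor $v\in Y_i(p)\cap B_i$ is a limit of plans $v_n\in Y_i(p_n)$. The entrywise minima $\min\{v_n,v\}$ lie in $Y_i(p_n)\cap B_i$ and also tend to $v$, so the profit comparison passes to the limit.

Kakutani's theorem now gives a fixed point $(p,x,y)$. The zero resale plan is feasible, so $\beta_i\ge0$, and hence $p\cdot x^i\le w_i=\beta_i$. Let $i$ lie in the component $H$, and let $k$ be a good owned in $H$. By (F1) and (1),
$$\sigma z^i_k\le\sum_{h\in H}p^h\cdot z^h\le0 .$$
Absent goods have zero excess demand, so (a) holds.

**The cut bound.** No $y^i$ has a positive entry with a negative margin, since deleting that entry would be feasible and would raise profit. Fix a seller $j$ and a good $k$, and let $S=\{h:p^h_k\le p^j_k\}$. Sum the inequalities $z^h_k\le0$ over $h\in S$. Resale within $S$ cancels, and no member of $S$ buys $k$ for resale from outside $S$. What remains is
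$$\sum_{h\in S}\Big(\sum_{i\simeq h}x^{ih}_k+\sum_{i\simeq h,\ i\notin S}y^{ih}_k\Big)\le\sum_{h\in S}e^h_k<K .$$
Since $j\in S$, we conclude that every $x^{ij}_k$ is below $K$, and so is every $y^{ij}_k$ with a positive margin.

**Removing the cap.** Let $\tilde y^i$ be $y^i$ with its zero-margin entries set to zero. It is feasible, has the same profit, and has all entries below $K$. If some $v\in Y_i(p)$ were more profitable, a short step from $\tilde y^i$ toward $v$ would stay in $Y_i(p)\cap B_i$ and contradict (F2). This proves (b).

Finally, let $\beta_i>0$, and suppose that an affordable plan $v$ has $U_i(v)>U_i(x^i)$. A short step from $x^i$ toward $v$ gives an affordable plan in $B_i$, which is still strictly better by Assumption 1(iii). Scaling that plan down slightly brings its cost strictly below $\beta_i$, and by continuity it remains strictly better. This contradicts (F3) and proves (c). ∎

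[^1]: Suppose that $c$ lies between $v$ and $v'$ and has lower utility than both. By continuity, some $d$ between $v$ and $c$ has $U_i(c)<U_i(d)<U_i(v')$. But $c$ lies between $d$ and $v'$, so Assumption 1(iii) gives $U_i(c)>U_i(d)$, a contradiction.

### A.2 Proof of Lemma 2 (Propagation)

By (b), $\beta_i\ge p^i\cdot e^i$, so by (c) every solvent agent consumes optimally. We have $p^j_k>0$ for all $j\simeq i$ in each of the following cases:

- (P1) $b_i>0$ and $p^i_k>0$. Otherwise $R_i(p)$ would be empty by Assumption 2(ii), contrary to (b).
- (P2) $i$ is solvent and non-satiable in $k$. Otherwise $i$ could improve at no cost.

Let $(j,i)$ be an edge of $G^S_k$ with $i$ solvent. Follow any trade path from $i$ to $j$, applying (P2) at $i$ and (P1) at each interior vertex. This gives
$$p^h_k>0\quad\text{for all }h\in P(j,i).\tag{2}$$
In particular, $j$ is solvent, because $j$ owns $k$.

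**Each component $H$ has a solvent agent.** Since $p\in\Delta$, some good $k$ owned in $H$ has $T=\{i\in H:p^i_k>0\}\ne\emptyset$. Suppose that no member of $T$ owns $k$. Then all members have $b_i>0$ by Assumption 3, so $T$ is closed under taking neighbors by (P1). Hence $T=H$, although $H$ contains an owner of $k$. So some member of $T$ owns $k$, and that agent is solvent.

**Endowed agents.** By Assumption 5(iii), every endowed agent has a directed path in $G^S$ to a solvent agent of its component. By (2), solvency passes backward along this path. So all endowed agents are solvent, and they consume optimally.

**Unendowed agents.** Let $e^h=0$. Assumption 5(ii) and (2) give $p^h_k>0$ for every $k$. Since $b_h>0$ by Assumption 3, (P1) shows that every price available to $h$ is positive. If $\beta_h>0$, then (c) applies. If $\beta_h=0$, then the zero plan is the only affordable one, so $x^h=0$ is optimal. ∎

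## B Examples and Proofs from §3

This appendix is not needed for Theorem 1. The first three subsections complete the proof of Proposition 1.

### B.1 Non-existence without Free Disposal

Take two adjacent agents, each with $b_i=0$, $e^i=(1,1)$, and $u_i(a)=\exp(a_1-a_2)$. Every assumption holds except 6(i). At nonnegative prices no optimal plan contains good 2, so that good cannot clear.

### B.2 Non-existence without Freedom to Resell Less

Part (ii) cannot even be weakened to $0\in Y_i(p)$. In the broker economy, let agents 1 and 3 resell without limit. Let $\theta(p)$ be the ratio of the smallest price in the economy to the largest, with $\theta(0)=0$, and put
$$Y_2(p)=\Big\{y^2:\ \theta(p)\,y^{21}_1\le1-\frac1{2+y^{21}_2}\Big\}.$$
This set is closed and convex, and the zero plan satisfies its constraint strictly. Hence $(1-t)v$ satisfies the constraint strictly for all $v\in Y_2(p)$ and $0<t\le1$. Together with the continuity of $\theta$ away from $0$, this gives Assumption 6(iii). All small plans are feasible, which gives Assumption 2(i). If some price is zero then all plans are feasible, which gives Assumption 2(ii).

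Suppose that an equilibrium exists. Its prices are positive, as in §3. Optimal resale by agents 1 and 3 forces $p^1\le p^2$ and $p^3\le p^2$, so agent 2 has no negative margin. If agent 2 had a positive margin, it could improve any feasible plan by first raising $y^{21}_2$, which makes the constraint slack, and then slightly raising the profitable entry. So all agents have the same prices $(q_1,q_2)$, and all profits are zero.

Agent 2 then consumes nothing, agent 1 consumes only $q_1/q_2$ units of good 2, and agent 3 consumes only $q_2/q_1$ units of good 1. Clearing forces $q_1=q_2$. Thus $\theta(p)=1$ and $y^{21}_1<1$. But clearing of good 1 at agent 1 requires $y^{21}_1=1+y^{12}_1\ge1$, a contradiction.

### B.3 Non-existence with an Absent Good

Let $G$ consist of two disjoint edges, and give every agent credit bound resale with $b_i=1$. On the first edge, both agents have $e^i=(1,0)$ and $u_i(a)=a_1+\sqrt{\min\{a_2,1\}}$. On the second, both have $e^i=(1,1)$ and $u_i(a)=a_1+a_2$. The agents on the first edge are non-satiable only in good 1, so every assumption holds except 6(iv).

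In an equilibrium, good 1 has positive prices on the first edge, so both agents there have positive wealth. By clearing they consume no good 2, so they consume positive amounts of good 1. For small $\epsilon>0$, giving up $O(\epsilon)$ units of good 1 pays for $\epsilon$ units of good 2 and changes utility by $\sqrt\epsilon-O(\epsilon)>0$. This contradicts optimality.

### B.4 Proof of Proposition 2

Fix $j\sim i$, a good $k$, and $n\ge1$. Set all prices of $i$ to $1$, set $p^j_k=0$, and set all other prices to $n+1$. A plan $v\in Y_i$ then earns $v^j_k-n\,s(v)$, where $s(v)$ is the sum of its other entries.

The plans in $Y_i$ with nonnegative profit form a closed convex set containing $0$. This set is unbounded, since otherwise profit would attain its maximum, contrary to Assumption 2(ii). So for each $t>0$ it contains a plan with $v^j_k=t$ and $s(v)\le t/n$. Letting $n\to\infty$ shows that $Y_i$ contains the plan whose only nonzero entry is $v^j_k=t$. Since $j$, $k$, and $t$ were arbitrary, convexity completes the proof. ∎
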